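\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\muup}{\mu_{\rm up}}
\newcommand{\mulow}{\mu_{\rm low}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\upd}{\mathrm{upd}}
\newcommand{\eps}{\varepsilon}

\title{One Stored Example Suffices for\\ Dense Language Generation in the Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much of an unknown language a generator can cover when it may keep only $b$ past examples of its choice. For collections of $k$ languages, Kleinberg, Mehrotra, Saberi, and Velegkas gave a generator whose density guarantee is about $2^{-(k-b)}$. We show that the optimal density is $1$ for every $b\geq1$.

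In fact, one stored example suffices for every \emph{countable} collection and every enumeration, with arbitrary repetitions: the outputs are eventually contained in the target, and infinitely often they omit only finitely many of its elements. On collections closed under finite changes, the same generator is optimal for all four standard notions of set density, even among generators with unbounded memory. Without this closure assumption, no buffer of bounded size matches unbounded memory.

Our generator repeatedly overwrites its stored example, so we also determine the cost of limiting writes. With at most $w$ changes of memory, the optimal density is $2^{-k/(w+1)}$ up to factors polynomial in $k/(w+1)$. This holds whether the memory is a single example, an append-only buffer of size $w$, or an arbitrary state.
\end{abstract}

\tableofcontents

\section{Introduction}

In Gold's model of language learning \cite{Gol67}, an adversary lists the elements of an unknown language $K$, and the learner must eventually name $K$. Few collections of languages can be learned in this sense \cite{Ang80}. Kleinberg and Mullainathan \cite{KM24} asked the learner only to \emph{generate} from $K$, and proved that this is possible for every countable collection. Kleinberg and Wei \cite{KW25a} then showed that a generator need not retreat to ever thinner subsets of $K$: it can be eventually valid and still output all of $K$ infinitely often.

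These generators consult the whole history. Kleinberg, Mehrotra, Saberi, and Velegkas \cite{KMSV26} began the study of generators that retain only a few examples. They proved that validity needs no memory, provided that no example is repeated infinitely often. Their guarantees for coverage are much weaker, since they decay exponentially in the number of candidate languages. They showed that this decay is unavoidable with no memory or with a sliding window. For a buffer of examples chosen by the generator, they gave an algorithm but no matching impossibility result. This leaves the following question.
\begin{center}
\emph{How many examples must a generator store, and how often must it\\ change them, in order to cover the target language?}
\end{center}

\subsection{Model and Results}

We describe the model briefly here. Formal definitions are in Section~\ref{sec:prelim}.

\subsubsection{Density with Bounded Memory}

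The target $K$ belongs to a known countable collection $\cL$ of infinite languages. In round $t$, the generator receives an example $x_t\in K$ and outputs an infinite set $G_t$. It must satisfy $G_t\subseteq K$ for all large $t$. Coverage is measured by the upper density $\muup(G_t;K)$ or the lower density $\mulow(G_t;K)$ of $G_t$ in $K$. Taking $\limsup_t$ or $\liminf_t$ of these gives four notions of density. The weakest is $\limsup_t\muup(G_t;K)$, and the \emph{minimax density} is the best guarantee for this quantity over all collections of $k$ languages. Put
\[
\beta(k):=\binom{k-1}{\lfloor (k-1)/2\rfloor}=\Theta\big(2^k/\sqrt{k}\big).
\]
The minimax density is $1/\beta(k)$ with no memory or with a sliding window of any length \cite[Theorems 4.1 and 4.10]{KMSV26}. A \emph{$b$-buffer generator} keeps up to $b$ past examples of its choice and has no other state. Its minimax density $\rho^{\rm buf}(k,b)$ was known to satisfy
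\begin{equation}\label{eq:old}
\rho^{\rm buf}(k,b)\geq 1/\beta(k-b)\qquad(0\leq b<k)
\end{equation}
by \cite[Theorem 4.15]{KMSV26}. To our knowledge, this was the best bound available.

\subsubsection{Density One with One Stored Example}

Our main result determines $\rho^{\rm buf}$. It needs neither finiteness of the collection nor any restriction on repetitions.

\begin{theorem}[One stored example suffices]\label{thm:one}
Every countable collection $\cL$ of infinite languages has a $1$-buffer generator with the following properties, for every $K\in\cL$ and every enumeration of $K$.
\begin{enumerate}
\item For all large $t$, the output $G_t$ is contained in $K$ and is a cofinite subset of a language in $\cL$.
\item For infinitely many $t$, the set $K\setminus G_t$ is finite.
\item If $\cL$ is finite, then $K\setminus G_t$ is finite for all large $t$.
\end{enumerate}
In particular, $\rho^{\rm buf}(k,b)=1$ for all $k\geq1$ and $b\geq1$.
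\end{theorem}

Thus both $\limsup_t$ notions equal $1$ on countable collections, and all four notions equal $1$ on finite collections. The buffer size is optimal: with no memory and arbitrary repetitions, even validity can be impossible \cite[Theorem 3.1]{KMSV26}. The outputs cannot be required to equal $K$ exactly, for any buffer size (Remark~\ref{rem:exact}).

The discussion in \cite{KMSV26} states that bounded example memory rules out positive density on countable collections. Their theorems support this for memoryless and sliding-window generators. Theorem~\ref{thm:one} shows that it does not extend to adaptive buffers.

\subsubsection{Comparison with Unbounded Memory}

For the two $\liminf_t$ notions, even unbounded memory cannot guarantee positive density on all countable collections \cite{KW25a}. The natural question is then whether one example does as well as unbounded memory on each individual collection. Write $L\subseteq^*K$ if $L\setminus K$ is finite. For $\mu\in\{\muup,\mulow\}$, let
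\[
d_\mu(K):=\inf\{\mu(L;K): L\in\cL,\ L\subseteq^*K\}.
\]
By the first part of Theorem~\ref{thm:one}, our generator always achieves $\liminf_t\mu(G_t;K)\geq d_\mu(K)$. Call $\cL$ \emph{closed under finite changes} if adding or deleting finitely many elements keeps a language in $\cL$. The infinite regular languages and the infinite context-free languages are examples.

\begin{theorem}[One example versus unbounded memory]\label{thm:full}
The following hold, even when all enumerations are required to be repetition-free.
\begin{enumerate}
\item Let $\cL$ be closed under finite changes, let $K\in\cL$, and let $\mu\in\{\muup,\mulow\}$. For every generator that generates from $\cL$ in the limit, with any amount of memory, some enumeration of $K$ forces $\liminf_t\mu(G_t;K)\leq d_\mu(K)$.
\item There is a countable collection on which a generator with unbounded memory eventually outputs exactly the target, but on which, for every $b$, every $b$-buffer generator that generates in the limit has $\liminf_t\muup(G_t;K)=0$ for some target and enumeration.
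\end{enumerate}
\end{theorem}

So on collections closed under finite changes, a single $1$-buffer generator is optimal for every target and all four notions at once. The closure assumption cannot be dropped.

\subsubsection{Density with Limited Writes}

The generator of Theorem~\ref{thm:one} overwrites its example and uses the identity of that example to record information. The generator behind \eqref{eq:old} does neither. Its buffer is \emph{append-only}, and it looks only at which languages contain each example. We show that \eqref{eq:old} is far from optimal even under these two restrictions, and we find the correct exponent.

Let $\rho^{\rm app}(k,w)$ be the minimax density for append-only buffers of size $w$. Let $\rho^{\rm wr}(k,w)$ be the minimax density for generators that have an arbitrary state but change it at most $w$ times.

\begin{theorem}[Minimax density with $w$ writes]\label{thm:writes}
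Let $0\leq w<k$ and $\tau:=k/(w+1)$. Then
\[
\frac{2^{-\tau}}{16(\tau+1)^2}\;\leq\;\rho^{\rm app}(k,w)\;\leq\;\rho^{\rm wr}(k,w)\;\leq\;\frac{1}{\beta(\lfloor\tau\rfloor)}=O\big(\sqrt{\tau}\,2^{-\tau}\big).
\]
The lower bound is attained by an append-only generator that looks only at which languages contain each example. It is also attained by a $1$-buffer generator that makes at most $w$ writes.
\end{theorem}

In \eqref{eq:old}, storing $w$ examples subtracts $w$ from the effective size of the collection. Theorem~\ref{thm:writes} shows that it divides this size by $w+1$. For instance, one write raises the density from about $2^{-k}$ to about $2^{-k/2}$. The density stays bounded away from zero as $k\to\infty$ exactly when $w=\Omega(k)$.

\subsection{Proof Overviews}

\paragraph{Proof overview of Theorem~\ref{thm:one}.}
We color the domain by binary strings so that every color occurs infinitely often in each language $L_i$ and in each infinite difference $L_i\setminus L_j$. The color of the stored example serves as the state, and its $j$-th bit records whether $L_j$ has been refuted. To enter a new state, the generator waits for an example of that color.

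The adversary controls the timing, and could present each counterexample to $L_j$ when its color does not fit the current state. We prevent this with a priority rule: a refutation of $L_j$ erases everything known about later languages. Once the first $j-1$ bits have settled, one fixed color refutes $L_j$, whatever the rest of the state is. The erasures also give coverage. At the moment when a bit takes its final value, the state contains only settled bits, and the output is then almost all of $K$.

\paragraph{Proof overview of Theorem~\ref{thm:full}.}
For the first part, the adversary repeatedly imitates a finite variant of a sparse sublanguage. For the second, a finite set of markers reveals whether the target is dense or sparse, but reading it requires an equality test that is too large for the buffer.

\paragraph{Proof overview of Theorem~\ref{thm:writes}.}
For the upper bound, we nest $w+1$ copies of the memoryless hard instance. The adversary finds a copy on which the state never changes.

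The lower bound starts from a counting argument. Draw $s+1$ random examples, and consider which of $n$ given languages contain all of them. There are at most $2^n$ outcomes, so the intersection of the surviving languages typically has mass about $2^{-n/(s+1)}$ or more. This yields a strategy with $s$ writes, provided that all $n$ languages have substantial mass under one common distribution. In general they do not, so we divide the collection into clusters that do. The strategies for different clusters can be run one after another, because the first write for a cluster also signals that the earlier clusters are ruled out. Each write is charged to about $\tau$ languages.

\subsection{Discussion and Open Questions}

For finite collections, our results identify the number of writes as the resource that governs density. Once one example can be stored, more space does not change the exponent.

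Three questions remain. First, the two bounds in Theorem~\ref{thm:writes} differ by a factor $O(\tau^{5/2})$, and we have not determined the polynomial factor. Second, we do not characterize the $\liminf_t$ densities achievable with $b$ examples on collections that are not closed under finite changes. Third, our generators are functions with full access to the collection, as in \cite{KMSV26}, and we make no claim about computability.

\subsection{Related Work}

\paragraph{Generation with density.}
Our output rule adapts the critical languages of \cite{KM24} to containment up to finite sets. Theorem~\ref{thm:one} is a bounded-memory counterpart of the theorem of \cite{KW25a} that an index-based generator can be accurate infinitely often. The first part of Theorem~\ref{thm:full} uses the diagonal argument of \cite{Gol67}, much as the vanishing-density examples of \cite{KW25a} do. The density of individually generated strings is a different measure, studied with unbounded memory in \cite{KW25a,KW25b,CLS+26}.

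\paragraph{Generation with bounded memory.}
The buffer model and the minimax problem come from \cite{KMSV26}. We use their intersection outputs, and their Sperner construction is the building block of our upper bound. Their Appendix~A encodes the history in a generator's previous \emph{output}, which the generator chooses freely. Our coding is related, but a buffer can hold only what the adversary supplies. Flammarion et al.\ \cite{FPP+26} measure memory in bits, for languages given by finite automata.

\paragraph{Memory restrictions in identification and streaming.}
Bounded example memory was studied for identification in \cite{LZ96,CJLZ99}, where the learner also sees its previous hypothesis. The role of coding in incremental learning is examined in \cite{MZ10}. Finitely many memory changes are considered in \cite{KS21}, and state changes are treated as a resource for streaming algorithms in \cite{JWZ24}.

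\paragraph{Techniques.}
Our priority rule is the finite-injury method of computability theory \cite{Soa87}, and Lemma~\ref{lem:color} is the classical disjoint refinement argument. The count in Lemma~\ref{lem:cluster} is a weighted form of the standard counting bound for list-decoding superimposed codes \cite{DR83}. All the proofs below are self-contained.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
We identify the domain, in its canonical order, with $\N=\{1,2,\dots\}$, and write $[N]=\{1,\dots,N\}$. A \emph{language} is an infinite subset of $\N$. An \emph{enumeration} of $K$ is a sequence $x_1,x_2,\dots$ whose range is $K$. It is \emph{finitely repeating} if each element occurs finitely often, and \emph{repetition-free} if each element occurs once. For $S\subseteq\N$, let
\[
\muup(S;K):=\limsup_{N\to\infty}\frac{|S\cap K\cap[N]|}{|K\cap[N]|},\qquad
\mulow(S;K):=\liminf_{N\to\infty}\frac{|S\cap K\cap[N]|}{|K\cap[N]|}.
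\]
Both are monotone in $S$ and are unaffected by finite changes to $S$. An intersection of no languages is $\N$.

\begin{definition}[Generators]
A \emph{generator} consists of a set of states, an initial state $M_0$, and deterministic maps $\out$ and $\upd$. In round $t$, it outputs the infinite set $G_t=\out(M_{t-1},x_t)$ and moves to the state $M_t=\upd(M_{t-1},x_t)$. It \emph{generates from $\cL$ in the limit} if $G_t\subseteq K$ for all large $t$, for every $K\in\cL$ and every enumeration of $K$ of the kind under consideration.
\end{definition}

With no restriction on the states, this is generation with unbounded memory.

\begin{definition}[Memory models]
A \emph{$b$-buffer generator} has as states the tuples of at most $b$ elements of $\N$. Its initial state is the empty tuple, and each entry of $\upd(M,x)$ is $x$ or an entry of $M$. It is \emph{append-only} if $\upd(M,x)$ is always either $M$ or $M$ followed by $x$.

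A \emph{write} is a round in which $M_t\neq M_{t-1}$. A \emph{$w$-write generator} has arbitrary states and makes at most $w$ writes on each enumeration of a language in $\cL$.
\end{definition}

The definition of a $b$-buffer generator is that of \cite[Section 4.3]{KMSV26}.

\begin{definition}[Minimax density]
The \emph{minimax density} of a memory model is the supremum of all $\delta\in[0,1]$ with the following property. Every collection of $k$ languages has a generator in the model that, on every finitely repeating enumeration of every target $K$, generates in the limit and satisfies $\limsup_t\muup(G_t;K)\geq\delta$. We denote it by $\rho^{\rm buf}(k,b)$ for $b$-buffer generators, by $\rho^{\rm app}(k,w)$ for append-only $w$-buffer generators, and by $\rho^{\rm wr}(k,w)$ for $w$-write generators.
\end{definition}

An append-only $w$-buffer generator makes at most $w$ writes, so $\rho^{\rm app}(k,w)\leq\rho^{\rm wr}(k,w)$.

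\section{Generators with One Stored Example}

This section proves Theorems~\ref{thm:one} and~\ref{thm:full}. We begin with the coloring that lets an example stand for a state.

\begin{lemma}[Coloring]\label{lem:color}
Let $\mathcal F$ be a nonempty countable family of infinite subsets of $\N$, and let $\Sigma$ be a nonempty countable set. There is a map $c:\N\to\Sigma$ that takes every value infinitely often on every member of $\mathcal F$.
\end{lemma}

\begin{proof}
List the pairs in $\mathcal F\times\Sigma$ as $(F_1,\sigma_1),(F_2,\sigma_2),\dots$, with each pair occurring infinitely often. At step $n$, give the color $\sigma_n$ to the least uncolored element of $F_n$. Such an element exists because only $n-1$ elements have been colored. Color any remaining elements arbitrarily.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:one}}

Write $\cL=\{L_j:j\in J\}$, where $J=[k]$ or $J=\N$. Let $\Sigma$ be the set of finite binary strings, of length at most $k$ if $J=[k]$. Apply Lemma~\ref{lem:color} to the family of all languages $L_i$ and all infinite differences $L_i\setminus L_j$, and let $c$ be the resulting coloring. The \emph{current string} is $c(u)$ if the buffer holds $u$, and is the empty string if the buffer is empty.

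\paragraph{Update rule.}
Let $\sigma$ be the current string and $x$ the new example. The generator replaces the contents of the buffer by $x$ in the following two cases, and otherwise leaves the buffer unchanged.
\begin{itemize}
\item \emph{Extension:} $c(x)=\sigma0$.
\item \emph{Refutation of $j$:} $j\leq|\sigma|$, $\sigma_j=0$, $x\notin L_j$, and $c(x)=\sigma_1\cdots\sigma_{j-1}1$.
\end{itemize}

\paragraph{Output rule.}
Call an index $j\leq|\sigma|$ \emph{live} if $\sigma_j=0$. Call it \emph{critical} if it is live and $L_j\subseteq^*L_i$ for every live $i<j$. If no index is live, output $G(\sigma):=\N$. Otherwise the least live index is critical. Let $j(\sigma)$ be the largest critical index, and output
\[
G(\sigma):=\bigcap\{L_i: i\leq|\sigma|,\ L_{j(\sigma)}\subseteq^*L_i\}.
\]
This is a finite intersection that includes $L_{j(\sigma)}$, so it is a cofinite subset of $L_{j(\sigma)}$.

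\medskip
Fix a target $K=L_z$ and any enumeration of $K$. Let $\sigma^t$ be the current string after round $t$, so that $G_{t+1}=G(\sigma^t)$. Every infinite subset of $K$ contributes examples at arbitrarily late rounds, since only finitely many elements appear before any given round.

\begin{lemma}[Convergence of the state]\label{lem:path}
There are bits $(\omega_n)_{n\in J}$ and times $0=t_0<t_1<t_2<\cdots$ such that, for every $n\in J$:
\begin{enumerate}
\item[(a)] $\sigma^{t_n}=\omega_1\cdots\omega_n$, and this string is a prefix of $\sigma^t$ for all $t\geq t_n$;
\item[(b)] if $\omega_n=0$, then $K\subseteq^*L_n$;
\item[(c)] if $L_n=K$, then $\omega_n=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $n$. Let $\pi=\omega_1\cdots\omega_{n-1}$. Then $\sigma^{t_{n-1}}=\pi$, and $\pi$ remains a prefix from then on. (For $n=1$ this is trivial.) Hence no index below $n$ is refuted after time $t_{n-1}$.

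The language $K$ has infinitely many elements of color $\pi0$, so the current string cannot remain equal to $\pi$ forever. Its first change after $t_{n-1}$, at time $t'$ say, must be an extension. Thus $\sigma^{t'}=\pi0$. Every later update preserves the first $n$ bits, except for a refutation of $n$. That refutation can occur at most once after $t'$, and it produces exactly the string $\pi1$. If it occurs, set $\omega_n=1$ and let $t_n$ be its time. Otherwise set $\omega_n=0$ and $t_n=t'$. This gives (a).

Suppose that $K\setminus L_n$ is infinite. It then has infinitely many elements of color $\pi1$, and one of them arrives after $t'$. This element refutes $n$, unless $n$ has already been refuted since $t'$. In either case $\omega_n=1$, which gives (b). Finally, refuting $n$ requires an example outside $L_n$, which gives (c).
\end{proof}

Let $t\geq t_z$. By Lemma~\ref{lem:path}, the index $z$ is live in $\sigma^t$, and $L_z\subseteq^*L_i$ for every live $i<z$. So $z$ is critical, and therefore $j(\sigma^t)\geq z$. Since $j(\sigma^t)$ is critical and $z$ is live, we have $L_{j(\sigma^t)}\subseteq^*L_z$. Hence $K=L_z$ is one of the languages in the intersection defining $G(\sigma^t)$, and $G(\sigma^t)\subseteq K$. This proves the first part of the theorem.

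Now let $t\geq t_z$ be a time at which $\sigma^t=\omega_1\cdots\omega_n$ for some $n$. The index $j=j(\sigma^t)$ is live, so $\omega_j=0$ and $K\subseteq^*L_j$. Since $G(\sigma^t)$ is cofinite in $L_j$, the set $K\setminus G(\sigma^t)$ is finite. If $J=\N$, this applies at each time $t_n$ with $n\geq z$. If $J=[k]$, it applies at every time $t\geq t_k$, because no string in $\Sigma$ is longer than $k$. This proves the second and third parts. \qed

\subsection{Proof of Theorem~\ref{thm:full}}

\paragraph{Collections closed under finite changes.}
We build an enumeration of $K$ in stages $s=1,2,\dots$. At stage $s$, first present the least element of $K$ that has not yet appeared, and let $F$ be the finite set presented so far. Choose $L\in\cL$ with $L\subseteq^*K$ and $\mu(L;K)\leq d_\mu(K)+1/s$. The language $L':=(L\cap K)\cup F$ differs from $L$ in finitely many elements, so $L'\in\cL$.

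Present the unused elements of $L'$ in increasing order until the generator outputs a subset of $L'$. This must happen, since otherwise the whole sequence is a repetition-free enumeration of $L'$ on which the generator fails. That output has density at most $\mu(L';K)\leq d_\mu(K)+1/s$, and it ends the stage. The stages together form a repetition-free enumeration of $K$ with $\liminf_t\mu(G_t;K)\leq d_\mu(K)$.

\paragraph{A separation from every buffer size.}
Let $Y$ be the set of even numbers and $Z=\{2,4,8,\dots\}$. Choose pairwise disjoint sets $B_1,B_1',B_2,B_2',\dots$ of odd numbers with $|B_n|=|B_n'|=2n$. Fix bijections $B_n\to B_n'$, and write $P'$ for the image of $P\subseteq B_n$. The collection consists of the languages
\[
K_P:=Y\cup P\cup P'\qquad\text{and}\qquad L_{Q,P,F}:=Z\cup F\cup Q\cup P',
\]
where $n\geq1$, the sets $P$ and $Q$ are distinct $n$-element subsets of $B_n$, and $F\subseteq Y$ is finite.

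A generator with unbounded memory proceeds as follows. If the odd examples seen so far form the odd part of some $K_P$, it outputs $K_P$. Otherwise it outputs $Z$ together with all examples seen. Every target has finitely many odd elements, and each $L_{Q,P,F}$ has finitely many elements outside $Z$. So this generator eventually outputs exactly the target.

Now consider a $b$-buffer generator that generates from the collection in the limit. Choose $n$ with $\binom{2n}{n}>(2n+1)^b$. After an $n$-element subset of $B_n$ is presented in increasing order, the buffer is in one of at most $(2n+1)^b$ states. Hence two distinct subsets $P$ and $Q$ lead to the same state. Continue both runs with the same examples, so that all their later outputs agree. First present $P'$, and then proceed in stages.

In each stage, present the least unused element of $Y$, and let $F$ be the set of even numbers presented so far. Then present unused elements of $Z$ in increasing order until the output is a subset of $L_{Q,P,F}$. This must happen, since otherwise the run that began with $Q$ is a repetition-free enumeration of $L_{Q,P,F}$ on which the generator fails. The run that began with $P$ is thus a repetition-free enumeration of $K_P$. In every stage it has an output $G_t\subseteq^*Z$, for which $\muup(G_t;K_P)=0$. \qed

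\begin{remark}[Finite omissions are necessary]\label{rem:exact}
With $b$ and $n$ as above, consider the finite collection of all languages $Y\cup P$, where $P$ is an $n$-element subset of $B_n$. Take two distinct subsets $P,Q$ that lead to the same buffer state, and follow each by the same enumeration of $Y$. If the generator generates in the limit, all its late outputs lie in $Y\cup(P\cap Q)$, so none of them equals either target.
\end{remark}

\section{Density Bounds for Generators with Limited Writes}

This section proves Theorem~\ref{thm:writes}. Throughout, $0\leq w<k$ and $\tau=k/(w+1)$. We give the upper bound first.

\subsection{A Hard Collection for All Generators with Few Writes}

\begin{lemma}[Nested Sperner instances]\label{lem:upper}
We have $\rho^{\rm wr}(k,w)\leq1/\beta(\lfloor\tau\rfloor)$.
\end{lemma}

\begin{proof}
Let $q=\lfloor\tau\rfloor$. The bound is trivial for $q\leq2$, so assume $q\geq3$. Put $n=q-1$, and let $\cS$ be the family of all $\lfloor n/2\rfloor$-element subsets of $[n]$. Thus $|\cS|=\beta(q)$.

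Let $K_w=\N$. For $i=w,\dots,1$, let $K_{i-1}$ consist of the elements of $K_i$ whose rank in $K_i$ is a perfect square. Let $K_{-1}=\emptyset$. For $0\leq i\leq w$, distribute the elements of $K_i\setminus K_{i-1}$ cyclically, in increasing order, among sets $Z_{i,S}$ indexed by $S\in\cS$. Inside $K_i$, the set $K_{i-1}$ has density $0$ and each $Z_{i,S}$ has density $1/\beta(q)$. Define
\[
L_{i,j}:=K_{i-1}\cup\bigcup_{S\in\cS:\,j\in S}Z_{i,S}\quad(j\in[n]),\qquad
\cL_i:=\{K_i,L_{i,1},\dots,L_{i,n}\}.
\]
The collections $\cL_0,\dots,\cL_w$ contain $(w+1)q\leq k$ languages in total. Add arbitrary languages to obtain a collection $\cL$ of size $k$.

Fix a $w$-write generator that generates from $\cL$ in the limit. We build a prefix $u_1,\dots,u_i$ of distinct elements of $K_{i-1}$, each of which causes a write. Start with $i=0$. If some $x\in K_i$ outside the prefix would change the current state, append it and increase $i$. This cannot happen when $i=w$, since the longer prefix would extend to an enumeration of $K_w$ with $w+1$ writes. So the process stops at some $i\leq w$, in a state $M$ that no unused element of $K_i$ changes.

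Every $L\in\cL_i$ satisfies $K_{i-1}\subseteq L\subseteq K_i$. The prefix, followed by the other elements of $L$ in increasing order, is therefore an enumeration of $L$ on which the state stays at $M$. It follows that $\out(M,x)\subseteq L$ for all but finitely many $x\in L$. Hence, for all but finitely many $x\in K_i$, the output $\out(M,x)$ lies in every language of $\cL_i$ that contains $x$.

If $x\in K_{i-1}$, the intersection of these languages is $K_{i-1}$, because $[n]\notin\cS$. If $x\in Z_{i,S}$, it is $K_{i-1}\cup Z_{i,S}$, because no other member of $\cS$ contains $S$. On the above enumeration of $K_i$, all late outputs thus have upper density at most $1/\beta(q)$.
\end{proof}

\subsection{Plans for Storing Examples}

For the lower bound, fix a collection $\cL$ of $k$ languages. Call two elements of $\N$ equivalent if they belong to the same languages of $\cL$. A \emph{region} is an infinite equivalence class. There are finitely many classes, so the union $E$ of the finite classes is finite. Outside $E$, each language is a nonempty union of regions.

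Fix an integer $N$ so large that every region meets $[N]$, and define
\[
\nu(S):=|(S\setminus E)\cap[N]|.
\]
We work with this one value of $N$, and pass to the limit in Lemma~\ref{lem:realize}. Also fix $\delta>0$. For $\cA\subseteq\cL$ and a region $R$, let
\[
I(\cA,R):=\bigcap\{L\in\cA:R\subseteq L\}.
\]
This set contains $R$, so it is infinite. We say that $\cA$ \emph{serves} a language $K\in\cA$ if $\nu(I(\cA,R))\geq\delta\,\nu(K)$ for some region $R\subseteq K$. If $\cA$ serves $K$, then so does every subcollection of $\cA$ that contains $K$.

\begin{definition}[Plans]
A \emph{plan} is a finite nonempty set $P$ of finite sequences of regions that is closed under taking prefixes. Its elements are \emph{nodes}, the empty sequence is its \emph{root}, and its \emph{depth} is the largest length of a node.

A language \emph{reaches} a node $\alpha$ if it contains every region in $\alpha$. It \emph{rests} at $\alpha$ if it reaches $\alpha$ and contains no region $R$ with $\alpha R\in P$. For $\cY\subseteq\cL$, let $\cY[\alpha]$ be the set of languages in $\cY$ that rest at $\alpha$.

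For $\cQ\subseteq\cY$, the plan is \emph{good for $(\cY,\cQ)$} if, at every node $\alpha$, the collection $\cY[\alpha]$ serves every language in $\cQ\cap\cY[\alpha]$.
\end{definition}

A language may rest at several nodes. The reason for this definition is that a generator at node $\alpha$ needs to be valid only for the languages resting there, since any other target will eventually move it on.

\begin{lemma}[From plans to generators]\label{lem:realize}
Suppose that for every large $N$ there is a plan of depth at most $w$ that is good for $(\cL,\cL)$. Then some append-only $w$-buffer generator generates from $\cL$ in the limit and achieves $\limsup_t\muup(G_t;K)\geq\delta$, for every target $K$ and every finitely repeating enumeration. It depends on examples only through their equivalence classes. The same guarantee is achieved by a $1$-buffer generator with at most $w$ writes.
\end{lemma}

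\begin{proof}
There are finitely many plans of depth at most $w$, so one plan $P$ is good for infinitely many $N$. The regions of the stored examples, in order, will form a node $\alpha$ of $P$. On an example $x$ in a region $R$, the generator outputs $I(\cL[\alpha],R)$, and it appends $x$ if $\alpha R\in P$. On an example in $E$, it outputs $\N$ and stores nothing.

Fix a target $K$ and a finitely repeating enumeration. The buffer eventually stabilizes at a node $\alpha$, which $K$ reaches. Every region in $K$ supplies examples at arbitrarily late rounds, so $K$ rests at $\alpha$. Examples from $E$ occur in only finitely many rounds. Thus every late output has the form $I(\cL[\alpha],R)$ with $K\in\cL[\alpha]$ and $R\subseteq K$, and is contained in $K$.

For infinitely many $N$, the collection $\cL[\alpha]$ serves $K$. Some single region $R\subseteq K$ witnesses this for infinitely many $N$, and for these $N$,
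\[
|I(\cL[\alpha],R)\cap[N]|\geq\delta\big(|K\cap[N]|-|E|\big).
\]
So $I(\cL[\alpha],R)$ has upper density at least $\delta$ in $K$, and it is output infinitely often.

For the $1$-buffer version, use Lemma~\ref{lem:color} to color $\N$ by nodes of $P$, with every color occurring infinitely often in every region. The current node is the color of the stored example, or the root if the buffer is empty. At node $\alpha$, the generator stores an example $x$ from a region $R$ exactly when $\alpha R\in P$ and $x$ has color $\alpha R$. The outputs are as before. Each write lengthens the current node, so there are at most $w$ writes. The target again rests at the final node, and the rest of the argument is unchanged.
\end{proof}

The next lemma combines two plans without using an extra write.

\begin{lemma}[Concatenation]\label{lem:concat}
Let $\cY$ be the disjoint union of $\cA$ and $\cB$, and let $\cQ\subseteq\cY$. Let $P$ be good for $(\cA,\cQ\cap\cA)$, and let $P'$ be good for $(\cB,\cQ\cap\cB)$. Call a region $R$ an \emph{entry} if the one-term sequence $R$ is a node of $P'$. Suppose that every language in $\cB$ contains an entry and that no language in $\cA$ does. Then there is a good plan for $(\cY,\cQ)$ whose depth is at most the sum of the depths of $P$ and $P'$.
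\end{lemma}

\begin{proof}
Delete from $P$ all non-root nodes that no language in $\cA$ reaches. This does not change $\cA[\alpha]$ at any remaining node, and now no entry occurs in any node of $P$. Consider the plan
\[
P'':=\{\alpha\gamma:\alpha\in P,\ \gamma\in P'\}.
\]
Each node of $P''$ has a unique decomposition $\alpha\gamma$, because a nonempty $\gamma$ begins at the first entry in the sequence.

At a node $\alpha\in P$, every entry leads to a child in $P''$, so no language of $\cB$ rests there. A language of $\cA$ rests at $\alpha$ in $P''$ exactly when it does so in $P$. At a node $\alpha\gamma$ with $\gamma$ nonempty, no language of $\cA$ rests, since none reaches it. A language of $\cB$ that rests at $\alpha\gamma$ also rests at $\gamma$ in $P'$. Thus the languages resting at any node of $P''$ form a subset of some $\cA[\alpha]$ or of some $\cB[\gamma]$. Passing to a subset preserves serving, so $P''$ is good.
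\end{proof}

\subsection{A Plan for One Cluster}

We next treat languages that all have substantial mass in a common set $H$.

\begin{lemma}[Cluster plan]\label{lem:cluster}
Let $H$ be a nonempty union of regions, let $0<\eps\leq1$ and $r>0$, and let $s\geq0$ be an integer. Suppose that $\cC\subseteq\cL$ has at most $(s+1)r$ languages and that $\nu(L\cap H)\geq\eps\,\nu(H)$ for all $L\in\cC$. Then there is a plan of depth at most $s$, using only regions in $H$, such that:
\begin{enumerate}
\item[(a)] no language in $\cC$ rests at a node of length less than $s$;
\item[(b)] for every node $\alpha$ and every $L\in\cC[\alpha]$, some region $R\subseteq L\cap H$ satisfies
\[
\nu\big(I(\cC[\alpha],R)\big)\geq\eps\,2^{-r}\nu(H).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p(S):=\nu(S\cap H)/\nu(H)$ and $\theta:=\eps2^{-r}$. Draw $s+1$ regions in $H$ independently according to $p$. The \emph{survivors} of this sequence are the languages in $\cC$ that contain all its regions. Call the sequence \emph{bad} if its set $\cS$ of survivors satisfies $p(\bigcap\cS)<\theta$.

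If the survivors are exactly $\cS$, then all $s+1$ regions lie in $\bigcap\cS$. This has probability $p(\bigcap\cS)^{s+1}$. Summing over the subsets $\cS\subseteq\cC$ with $p(\bigcap\cS)<\theta$ gives
\[
\Pr[\text{bad}]<2^{|\cC|}\theta^{s+1}\leq(2^r\theta)^{s+1}=\eps^{s+1}.
\]

Call a sequence $\alpha$ of $t\leq s+1$ regions in $H$ \emph{promising} if its random completion to length $s+1$ is bad with probability less than $\eps^{s+1-t}$. The empty sequence is promising, and a promising sequence of length $s+1$ is not bad. Suppose that $\alpha$ is promising and has length $t\leq s$. By Markov's inequality, the regions $R$ for which $\alpha R$ is not promising have total $p$-mass less than $\eps$. Since $p(L)\geq\eps$, every $L\in\cC$ contains a region $R\subseteq H$ for which $\alpha R$ is promising.

Let the plan consist of the sequences of length at most $s$ all of whose prefixes are promising. The last observation gives (a). For (b), let $L\in\cC[\alpha]$. Then $\alpha$ has length $s$. Choose $R\subseteq L\cap H$ with $\alpha R$ promising, and let $\cS$ be the set of survivors of $\alpha R$. Every language in $\cC[\alpha]$ that contains $R$ belongs to $\cS$. Hence $I(\cC[\alpha],R)\supseteq\bigcap\cS$, and $\nu(\bigcap\cS)\geq\theta\,\nu(H)$ because $\alpha R$ is not bad.
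\end{proof}

\subsection{Proof of Theorem~\ref{thm:writes}}

It remains to divide an arbitrary collection into clusters. In the next lemma, $r$ is the number of languages charged for a write within a cluster. The parameter $m$ is the size at which we can afford one additional write to separate two parts of the collection.

\begin{lemma}[A plan for every collection]\label{lem:main}
Let $r\geq1$ be real, let $m\geq1$ be an integer, and set
\[
\delta:=\frac{2^{-r}}{8m},\qquad D(n):=\frac nr+\max\Big\{0,\frac nm-1\Big\}.
\]
For every nonempty $\cY\subseteq\cL$ and every $\cQ\subseteq\cY$, there is a good plan for $(\cY,\cQ)$ of depth strictly less than $D(|\cY|)$.
\end{lemma}

\begin{proof}
We use induction on $|\cY|+|\cQ|$. If $\cQ$ is empty, the plan consisting of the root is good. So assume that $\cQ$ is nonempty. A \emph{split} is a partition of $\cY$ into $\cA$ and $\cB$, each of size at least $m$, such that every language in $\cB$ contains a region that lies in no language of $\cA$.

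\paragraph{Case 1 (A split exists).}
By induction, take good plans $P_{\cA}$ for $(\cA,\cQ\cap\cA)$ and $P_{\cB}$ for $(\cB,\cQ\cap\cB)$. Let $P'$ consist of the root and all sequences $R\gamma$, where $R$ is a region that lies in no language of $\cA$ and $\gamma\in P_{\cB}$. No language of $\cB$ rests at the root of $P'$, and one that rests at $R\gamma$ also rests at $\gamma$ in $P_{\cB}$. So $P'$ is good for $(\cB,\cQ\cap\cB)$. Lemma~\ref{lem:concat}, applied to $P_{\cA}$ and $P'$, gives a good plan of depth less than
\[
D(|\cA|)+D(|\cB|)+1=D(|\cY|).
\]
The equality uses $|\cA|,|\cB|\geq m$.

\paragraph{Case 2 (No split exists).}
Choose $K\in\cQ$ with $\nu(K)$ as large as possible, and put $\eps:=1/(4m)$. Start with $\cC=\cY$ and $H=K\setminus E$. As long as some $L\in\cC$ has $\nu(L\cap H)<\eps\,\nu(K)$, choose a language $L\in\cC$ that minimizes $\nu(L\cap H)$, remove it from $\cC$, and replace $H$ by $H\setminus L$. At all times, $H$ is a union of regions and is disjoint from every removed language.

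Consider a step before which at least $m$ languages have been removed and at least $m$ remain. The pair $(\cY\setminus\cC,\cC)$ is not a split, so some remaining language has each of its regions inside a removed language. That language is disjoint from $H$. The minimum is therefore zero, and the step does not reduce $\nu(H)$. There are fewer than $2m$ other steps, and each reduces $\nu(H)$ by less than $\eps\,\nu(K)$. Thus $\nu(H)\geq\nu(K)/2$ throughout. Since $H\subseteq K$, the language $K$ is never removed.

When the process stops, every $L\in\cC$ has $\nu(L\cap H)\geq\eps\,\nu(K)\geq\eps\,\nu(H)$. Apply Lemma~\ref{lem:cluster} with $s:=\lceil|\cC|/r\rceil-1$, and call the resulting plan $P'$. By the choice of $K$, every $L\in\cQ$ satisfies
\[
\eps\,2^{-r}\nu(H)\geq\delta\,\nu(K)\geq\delta\,\nu(L).
\]
So $P'$ is good for $(\cC,\cQ\cap\cC)$.

Suppose first that $s=0$. Then $P'$ consists of the root, and $\cC$ serves $K$ by means of a region $R\subseteq H$. No language in $\cY\setminus\cC$ contains $R$, so $I(\cY,R)=I(\cC,R)$. Hence $\cY$ serves $K$, and so does every subcollection containing $K$. The plan given by induction for $(\cY,\cQ\setminus\{K\})$ is therefore good for $(\cY,\cQ)$.

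Suppose now that $s\geq1$. If $\cC=\cY$, we use $P'$, whose depth is at most $s<|\cY|/r$. Otherwise, take a good plan for $(\cY\setminus\cC,\cQ\setminus\cC)$ by induction. By Lemma~\ref{lem:cluster}(a), every language in $\cC$ contains an entry of $P'$. No language in $\cY\setminus\cC$ does, because the entries lie in $H$. Lemma~\ref{lem:concat} now gives a good plan of depth less than
\[
D(|\cY|-|\cC|)+\frac{|\cC|}{r}\leq D(|\cY|).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:writes}]
The upper bound is Lemma~\ref{lem:upper}. For the lower bound, take $r=\tau+1$ and $m=\lceil\tau(\tau+1)\rceil\leq(\tau+1)^2$. Then
\[
D(k)\leq\frac{k}{\tau+1}+\frac{k}{\tau(\tau+1)}=\frac k\tau=w+1,
\qquad
\delta=\frac{2^{-\tau}}{16m}\geq\frac{2^{-\tau}}{16(\tau+1)^2}.
\]
For every large $N$, Lemma~\ref{lem:main} gives a good plan for $(\cL,\cL)$ of depth less than $w+1$, and hence at most $w$. The value of $\delta$ does not depend on $N$. Lemma~\ref{lem:realize} supplies both of the claimed generators.
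\end{proof}

\section{Conclusion}

The minimax density of an adaptive buffer is $1$ as soon as the buffer can hold one example, and this guarantee extends to all countable collections and all enumerations (Theorem~\ref{thm:one}). One example also matches unbounded memory for eventual density on collections closed under finite changes, though not on all collections (Theorem~\ref{thm:full}). Exponentially small densities return when the memory can change only a few times: with $w$ writes and $k$ languages, the optimal exponent is $k/(w+1)$ (Theorem~\ref{thm:writes}). The polynomial factor in this trade-off remains open.

\end{document}
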